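\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\SPR}{\operatorname{SPR}}
\newcommand{\wSPR}{\operatorname{wSPR}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{\textbf{Additive Error Is Enough\\ (for Code and CSP Sparsification)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek and Guruswami proved that every code $C\subseteq\{0,1\}^m$ has an $\eps$-sparsifier of size $O(\NRD(C)\log^6 m/\eps^2)$, where $\NRD(C)$ is its non-redundancy. This determines the sparsifiability of every constraint satisfaction problem up to polylogarithmic factors.

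\smallskip
We give a proof of about a page and a half, with $\log^4 m$ in place of $\log^6 m$. It assumes only Hoeffding's inequality and the separating hyperplane theorem. The main step shows that a sample with small \emph{additive} error on unions of codewords has small \emph{multiplicative} error on codewords, once half of the mass is postponed to a later round.

\smallskip
The weighted theorem, in terms of the chain length $\CL(C)$, follows in a few lines. With a longer iteration, the same step gives the sharper bounds $O(\NRD(C)\log m/\eps^2)$ and $O(\CL(C)/\eps^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sparsifier replaces a large sum by a short reweighted one that is accurate on every query. Bencz\'ur and Karger~\cite{BK96} constructed sparsifiers for the cuts of a graph. Kogan and Krauthgamer~\cite{KK15} raised the analogous problem for constraint satisfaction problems (CSPs), and Khanna, Putterman, and Sudan~\cite{KPS24} solved it for linear codes. Brakensiek and Guruswami~\cite{BG25} then placed all of these under one theorem about arbitrary binary codes. The purpose of this paper is to give that theorem a short proof.

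\subsection{Non-linear Code Sparsification}

A \emph{code} is any set $C\subseteq\{0,1\}^m$, and we assume $m\ge2$ throughout. We identify a codeword $c$ with its support, so that $|c|$ is its Hamming weight. A vector $w\in\R_{\ge0}^m$ is an \emph{$\eps$-sparsifier} of $C$ if
\[
(1-\eps)|c|\le \ip{w}{c}\le(1+\eps)|c|\qquad\text{for all }c\in C,
\]
and $\SPR(C,\eps)$ is the least value of $|\supp(w)|$ over such $w$. A set $J\subseteq[m]$ is \emph{non-redundant} if every $j\in J$ has a codeword $c$ with $c\cap J=\{j\}$. The \emph{non-redundancy} $\NRD(C)$ is the largest size of such a set.

\begin{theorem}[Main]\label{thm:main}
Every code $C\subseteq\{0,1\}^m$ and every $\eps\in(0,1)$ satisfy
\[
\SPR(C,\eps)=O\bigl(\NRD(C)(\log m)^4/\eps^2\bigr).
\]
\end{theorem}

This implies the main theorem of \cite{BG25} (their Theorem~1.1), which has exponent $6$.

\subsection{CSP Sparsification}

Fix a relation $R\subseteq D^r$. An instance of $\CSP(R)$ on $n\ge2$ variables has $m\le n^r$ constraints. It defines a code with one codeword per assignment, namely the set of constraints which that assignment satisfies. Let $\SPR(R,n,\eps)$ and $\NRD(\overline R,n)$ be the maxima of $\SPR(C,\eps)$ and $\NRD(C)$ over these codes, as in \cite{BG25}.

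\begin{corollary}\label{cor:csp}
$\NRD(\overline R,n)\le\SPR(R,n,\eps)\le O\bigl(\NRD(\overline R,n)(r\log n)^4/\eps^2\bigr)$.
\end{corollary}

The upper bound is Theorem~\ref{thm:main}. For the lower bound, take the instance formed by a non-redundant set of constraints. Each of its constraints is the only one satisfied by some assignment, so none can be given weight zero.

\subsection{Weighted Sparsification and Sharper Bounds}

Given input weights $\zeta\in\R^m_{\ge0}$, a sparsifier must instead satisfy $|\ip{w-\zeta}{c}|\le\eps\ip{\zeta}{c}$ for all $c\in C$. Let $\wSPR(C,\eps)$ be the support size needed for the worst $\zeta$. The \emph{chain length} $\CL(C)$ is the largest $\ell$ for which there are coordinates $i_1,\dots,i_\ell$ and codewords $c_1,\dots,c_\ell$ with $c_j\cap\{i_1,\dots,i_j\}=\{i_j\}$ for each $j$. Theorem~\ref{thm:main} quickly gives the weighted upper bound of \cite{BG25}.

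\begin{corollary}\label{cor:weighted}
$\wSPR(C,\eps)=O\bigl(\CL(C)(\log m)^4/\eps^2\bigr)$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is tuned for brevity. To show that the method itself gives up nothing, we also prove the following, which to our knowledge is new.

\begin{theorem}\label{thm:sharp}
Every code $C\subseteq\{0,1\}^m$ and every $\eps\in(0,1)$ satisfy
\[
\SPR(C,\eps)=O\bigl(\NRD(C)\log m/\eps^2\bigr)\qquad\text{and}\qquad\wSPR(C,\eps)=O\bigl(\CL(C)/\eps^2\bigr).
\]
\end{theorem}

There are codes for which the factor $\log m$ in the first bound is necessary~\cite{LMW26}, and codes for which the second bound is tight~\cite{BGP26}.

\subsection{Technical Overview}

\paragraph{Sampling.} Let $k=\NRD(C)$. There are at most $(m+1)^k$ unions of codewords. A sample of $O(k\log m/\eta^2)$ coordinates therefore estimates the weight of every union to within $\eta/4$ times the total mass. This is the only place where non-redundancy enters. By itself the estimate says little about light codewords, which the sample may miss entirely.

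\paragraph{Trimming.} We make no attempt to find the light codewords before sampling. After sampling, we multiply both the true weights and the sampled weights by a vector $\rho\in[0,1]^m$. We ask that $\rho$ retain half of the true mass, and that the two trimmed vectors agree on each codeword to within $\eta$ times its weight. These conditions are linear in $\rho$. An obstruction to them would consist of two nonnegative combinations $a,b$ of codewords. But $\one-e^{-a}$ and $\one-e^{-b}$ are averages of unions, and on unions the sample is accurate. One use of the mean value theorem then rules out the obstruction.

\paragraph{Repeating.} We keep the trimmed sample and start again on the mass that was trimmed away. After $O(\log m)$ rounds, what remains is negligible.

\subsection{Related Work}

\paragraph{Earlier Proofs.} The proof in \cite{BG25} rests on a decomposition theorem: after a few coordinates are deleted, few distinct codewords of each weight remain. It is proved with Gilmer's entropy method~\cite{Gil22}, a minimax argument, and a potential function. The sparsifier is then built by recursive subsampling, with a separate union bound for each scale of weights. Lovett, Meka, and Wang~\cite{LMW26} streamline this route using an extremal bound for ``moonflowers,'' while still relying on Gilmer's lemma. They obtain size $k\eps^{-2}\log m\cdot\operatorname{poly}(\log(k/\eps),\log\log m)$.

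Khanna, Putterman, and Sudan~\cite{KPS26} were, as far as we know, the first to avoid the entropy method. Their theory of real-valued codes uses the Sauer--Shelah lemma and extensions of it to find block-diagonal arrangements of shattered sets. They also give a proof specialized to binary codes that matches the bounds of \cite{BG25}. Brakensiek, Guruswami, and Putterman~\cite{BGP26} give a contraction proof of the weighted theorem, with size $\CL(C)\eps^{-2}\operatorname{polylog}(\CL(C)/\eps)$. That result does not imply Theorem~\ref{thm:main}, since a code can have $\NRD(C)=1$ and $\CL(C)=m$.

Our proof needs no decomposition theorem, no entropy, and no extraction of shattered sets. It also never sorts codewords by weight. One linear program, Lemma~\ref{lem:trim}, replaces all of these.

\paragraph{Borrowed Ideas.} The link between non-redundancy and unions is due to Bessiere, Carbonnel, and Katsirelos~\cite{BCK20}. Its use for sparsification, including random unions and the bound $(m+1)^k$, is from \cite{BG25}. We prove that bound by the usual minimal-set argument for intersection-closed classes (cf.~\cite{HSW90}). Duality also appears in \cite{BG25,LMW26}, where it selects popular coordinates. Our use of it is closer to the minimax proofs of the hard-core lemma~\cite{Imp95} and the dense model theorem~\cite{RTTV08}. Reading $1-e^{-a}$ as a coverage probability is the familiar device of Poisson rounding (e.g.,~\cite{DRY11}).

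\paragraph{Linear-size Sparsifiers.} Sparsifiers of size linear in the dimension were known for graphs~\cite{BSS12} and, more recently, for $\ell_1$ norms~\cite{RR26} and Abelian Cayley graphs~\cite{BKMT26}. The outer loop in our proof of Theorem~\ref{thm:sharp}, which shrinks the support repeatedly with geometrically growing errors, is standard in that area.

\subsection*{Organization}

Section~\ref{sec:prelim} states two textbook facts, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. The remaining sections are not needed for it. Section~\ref{sec:weighted} proves Corollary~\ref{cor:weighted}, Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Products, exponentials, and inequalities of vectors are taken coordinatewise. We write $\one$ for the all-ones vector and $\|z\|$ for the $\ell_1$ norm. Sets are identified with their indicator vectors. Let $U(C)$ be the family of all unions of codewords, including the empty union. If $\NRD(C)=0$, then $C$ has no nonzero codeword and $w=0$ is a sparsifier. We therefore assume $\NRD(C)\ge1$.

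\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
The average of $s$ i.i.d.\ $\{0,1\}$-valued random variables differs from its mean by more than $\delta$ with probability at most $2e^{-2\delta^2s}$.
\end{fact}

\begin{fact}[Farkas]\label{fact:farkas}
A finite system of affine inequalities $f_j(\rho)\le0$ has a solution in $[0,1]^m$ provided that every nonnegative combination $\sum_j\lambda_jf_j(\rho)\le0$ has a solution in $[0,1]^m$.
\end{fact}

Indeed, if the system has no solution, a hyperplane strictly separates the image of the cube under $(f_j)_j$ from the nonpositive orthant. Its normal vector gives a combination with no solution.

\section{The Trimming Sparsifier}\label{sec:proof}

Fix a code $C\subseteq\{0,1\}^m$ and let $k=\NRD(C)$.

\subsection{Additive Error on Unions}

\begin{lemma}\label{lem:sample}
For every $z\in\R^m_{\ge0}$ and $\delta>0$, there is a $u\in\R^m_{\ge0}$ with $|\supp(u)|\le\lceil k\ln(m+1)/\delta^2\rceil$ such that $|\ip{u-z}{A}|\le\delta\|z\|$ for all $A\in U(C)$.
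\end{lemma}

\begin{proof}
For $J\subseteq[m]$, let $A_J$ be the union of all codewords disjoint from $J$. Every $A\in U(C)$ has this form, with $J=[m]\setminus A$. Choose an inclusion-minimal $J$ with $A_J=A$. For each $j\in J$ we have $A_{J\setminus\{j\}}\ne A_J$, so some codeword meets $J$ in exactly $\{j\}$. Thus $J$ is non-redundant and $|J|\le k$. It follows that $|U(C)|\le(m+1)^k$.

If $z=0$, take $u=0$. Otherwise draw $s=\lceil k\ln(m+1)/\delta^2\rceil$ independent coordinates from the distribution $z/\|z\|$. Starting from $u=0$, add $\|z\|/s$ to $u_i$ each time $i$ is drawn. By Fact~\ref{fact:hoeffding}, the desired inequality fails for some $A$ with probability at most $(m+1)^k\cdot2(m+1)^{-2k}<1$.
\end{proof}

\subsection{From Additive to Multiplicative Error}

\begin{lemma}[Trimming]\label{lem:trim}
Let $u,z\in\R^m_{\ge0}$ satisfy $|\ip{u-z}{A}|\le\Delta$ for all $A\in U(C)$, and let $\eta>0$. Then there is a $\rho\in[0,1]^m$ such that
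\begin{align}
\eta\ip{z}{\one-\rho}&\le2\Delta,\label{eq:mass}\\
\pm\ip{\rho(u-z)}{c}&\le\eta\ip{z}{c}\qquad\text{for all $c\in C$ and both signs.}\label{eq:error}
\end{align}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:farkas}, it is enough to satisfy an arbitrary nonnegative combination of these inequalities. If the coefficient of \eqref{eq:mass} is zero, then $\rho=0$ works. Otherwise scale that coefficient to $1$. Let $\alpha_c$ and $\beta_c$ be the coefficients of \eqref{eq:error} with signs $+$ and $-$, and put $a=\sum_c\alpha_cc$ and $b=\sum_c\beta_cc$. The combination reads
\begin{equation}\label{eq:combined}
\eta\ip{z}{\one-\rho}+\ip{u-z}{\rho(a-b)}\ \le\ \eta\ip{z}{a+b}+2\Delta.
\end{equation}
By the mean value theorem, for each $i$ there is an $x_i$ in the closed interval between $a_i$ and $b_i$ with $e^{-b_i}-e^{-a_i}=e^{-x_i}(a_i-b_i)$. Set $\rho_i=e^{-x_i}\in[0,1]$. We compare the two sides of \eqref{eq:combined} term by term.

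For the first term, $1-\rho_i\le x_i\le a_i+b_i$, so $\ip{z}{\one-\rho}\le\ip{z}{a+b}$.

For the second term, select each codeword $c$ independently with probability $1-e^{-\alpha_c}$, and let $A\in U(C)$ be the union of those selected. Coordinate $i$ is missed with probability $\prod_{c\ni i}e^{-\alpha_c}=e^{-a_i}$, so $\E[A]=\one-e^{-a}$. Define $B$ in the same way from $\beta$. Then $\rho(a-b)=e^{-b}-e^{-a}=\E[A-B]$, and hence
\[
\ip{u-z}{\rho(a-b)}=\E\ip{u-z}{A}-\E\ip{u-z}{B}\le2\Delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $\eps<1/m$, then $w=\one$ has support size $m<1/\eps^2$ and we are done. Otherwise set
\[
T=\lceil\log_2(2m/\eps)\rceil=O(\log m),\qquad\eta=\frac{\eps}{2T},\qquad z_0=\one.
\]
For $t=0,\dots,T-1$, apply Lemma~\ref{lem:sample} to $z_t$ with $\delta=\eta/4$ to obtain $u_t$. Then apply Lemma~\ref{lem:trim} to $u_t$ and $z_t$ with $\Delta=\eta\|z_t\|/4$ to obtain $\rho_t$, and put $z_{t+1}=(\one-\rho_t)z_t$. Clearly $0\le z_t\le\one$ for all $t$. By \eqref{eq:mass} we have $\|z_{t+1}\|\le\|z_t\|/2$, so $\|z_T\|\le2^{-T}m\le\eps/2$.

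Our sparsifier is $w=\sum_{t<T}\rho_tu_t$. Since $\rho_tz_t=z_t-z_{t+1}$, we have $\one=z_T+\sum_{t<T}\rho_tz_t$. So by \eqref{eq:error}, every nonzero $c\in C$ satisfies
\[
\bigl|\ip{w}{c}-|c|\bigr|\ \le\ \ip{z_T}{c}+\sum_{t<T}\bigl|\ip{\rho_t(u_t-z_t)}{c}\bigr|\ \le\ \frac\eps2+T\eta|c|\ \le\ \eps|c|,
\]
and the zero codeword is preserved exactly. Finally,
\[
|\supp(w)|\le T\bigl\lceil64\,kT^2\ln(m+1)/\eps^2\bigr\rceil=O\bigl(k(\log m)^4/\eps^2\bigr).\tag*{\qed}
\]

\section{Extension to Weighted Sparsification}\label{sec:weighted}

Input weights can be absorbed into the code. For $\zeta\in\R^m_{\ge0}$, define the \emph{truncated code}
\[
C^\zeta=\{c^{\tau}: c\in C,\ \tau\ge0\},\qquad\text{where }c^{\tau}=\{i\in c:\zeta_i>\tau\}.
\]

\begin{lemma}\label{lem:truncate}
Let $\zeta\in\R^m_{\ge0}$ take $q$ distinct values.
\begin{enumerate}
\item[(a)] $\NRD(C^\zeta)\le\CL(C)$ and $\NRD(C^\zeta)\le q\NRD(C)$.
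\item[(b)] If $x\in\R^m$ satisfies $|\ip{x}{c'}|\le\gamma|c'|$ for all $c'\in C^\zeta$, then $|\ip{\zeta x}{c}|\le\gamma\ip{\zeta}{c}$ for all $c\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J$ be non-redundant for $C^\zeta$, and let $i\in J$. Choose $c$ and $\tau$ with $c^\tau\cap J=\{i\}$. As $\zeta_i>\tau$, the codeword $c$ contains $i$ but no other $j\in J$ with $\zeta_j\ge\zeta_i$. Listing $J$ in non-increasing order of $\zeta$ thus gives a chain in $C$. For the same reason, each subset of $J$ on which $\zeta$ is constant is non-redundant for $C$.

(b) We have $\ip{\zeta x}{c}=\int_0^\infty\ip{x}{c^\tau}\,d\tau$ and $\ip{\zeta}{c}=\int_0^\infty|c^\tau|\,d\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
By Theorem~\ref{thm:main} and part~(a), the code $C^\zeta$ has an $\eps$-sparsifier $w$ of the stated size. By part~(b) with $x=w-\one$, the vector $\zeta w$ sparsifies $C$ with input weights $\zeta$.
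\end{proof}

\section{Sharper Bounds}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Two changes are needed. We replace the union bound in Lemma~\ref{lem:sample} by the following standard estimate, and we arrange for the errors to form geometric series.

\begin{fact}[{\cite[Theorem~8.3.23]{Ver18}}]\label{fact:vc}
There is an absolute constant $K_0$ with the following property. Let $\mathcal F\subseteq2^{[m]}$ have VC dimension at most $k$, where $k\ge1$. Let $\mu_s$ be the empirical distribution of $s$ independent draws from a distribution $\mu$ on $[m]$. Then $\E\max_{A\in\mathcal F}|\mu_s(A)-\mu(A)|\le K_0\sqrt{k/s}$.
\end{fact}

\subsection{Halving the Support}

In this subsection $C$ is any code with $\NRD(C)\le k$, where $k\ge1$.

\begin{lemma}\label{lem:round}
There is an absolute constant $K$ such that for all $z\in\R^m_{\ge0}$, $\eta>0$, and $\theta\in(0,1)$, there are vectors $v\ge0$ and $0\le z'\le z$ with
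\[
|\supp(v)|\le\frac{Kk}{(\eta\theta)^2},\qquad\|z'\|\le\theta\|z\|,\qquad|\ip{v+z'-z}{c}|\le\eta\ip{z}{c}\quad\text{for all }c\in C.
\]
If $\eta\ge1$, we may take $v=z'=0$.
\end{lemma}

\begin{proof}
The last sentence is clear, as is the case $z=0$, so assume $\eta<1$ and $z\neq0$. If $U(C)$ shatters $J$, then each singleton of $J$ is cut out by a union, and hence by a single codeword. So $U(C)$ has VC dimension at most $k$. Apply Fact~\ref{fact:vc} with $\mu=z/\|z\|$ and $s=\lceil4K_0^2k/(\eta\theta)^2\rceil$. For some outcome, $u=\|z\|\mu_s$ satisfies the hypothesis of Lemma~\ref{lem:trim} with $\Delta=\eta\theta\|z\|/2$. Take $v=\rho u$, $z'=(\one-\rho)z$, and $K=4K_0^2+1$.
\end{proof}

\begin{lemma}\label{lem:halve}
There is an absolute constant $L$ such that for all $N>0$ and $z\in[0,1]^m$ with $|\supp(z)|\le N$, some $v\ge0$ satisfies $|\supp(v)|\le N/2$ and $|\ip{v-z}{c}|\le L\sqrt{k/N}\,|c|$ for all $c\in C$.
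\end{lemma}

\begin{proof}
Let $\lambda=100\sqrt{Kk/N}$ and $z_0=z$. We maintain $0\le z_j\le4^{-j}\one$ and $|\supp(z_j)|\le N$. In round $j\geq0$, apply Lemma~\ref{lem:round} to $z_j$ with $\eta_j=3^j\lambda$ and $\theta_j=2^{-j}/32$, obtaining $v_j$ and $z_j'$. Write $z_j'=f_j+z_{j+1}$, where $f_j$ holds the entries larger than $4^{-j-1}$ and $z_{j+1}$ holds the rest. Stop after the first round with $\eta_j\ge1$, in which we take $z_j'=0$. Let $v=\sum_j(v_j+f_j)$.

By Markov's inequality, $|\supp(f_j)|\le4^{j+1}\cdot\theta_j4^{-j}N=2^{-j}N/8$. Also $|\supp(v_j)|\le(32/100)^2(4/9)^jN$. Each of these two bounds sums over $j$ to at most $N/4$, so $|\supp(v)|\le N/2$. Telescoping gives $v-z=\sum_j(v_j+z_j'-z_j)$, and therefore
\[
|\ip{v-z}{c}|\le\sum_j\eta_j\ip{z_j}{c}\le\sum_j3^j\lambda\cdot4^{-j}|c|\le4\lambda|c|.
\]
So $L=400\sqrt K$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

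Delete all coordinates that lie in no codeword. In the weighted case, let $\zeta$ be the input weights and $\kappa=\CL(C)$. In the unweighted case, let $\zeta=\one$ and $\kappa=\NRD(C)\lceil\log_2(4m)\rceil$. We first claim that every $\eps$-sparsifier $w$ for $\zeta$ has a majorant $\xi\ge w$ with
\begin{equation}\label{eq:majorant}
\NRD(C^\xi)\le\kappa\qquad\text{and}\qquad\ip{\xi}{c}\le5\ip{\zeta}{c}\quad\text{for all }c\in C.
\end{equation}
In the weighted case, $\xi=w$ works by Lemma~\ref{lem:truncate}(a). In the unweighted case, let $\xi_i$ be the least power of two that is at least $\max(w_i,1)$. Then $\xi\le2w+\one$, which gives the second condition. Each coordinate $i$ lies in some codeword $c$, so $w_i\le\ip{w}{c}\le2m$. Hence $\xi$ takes at most $\lceil\log_2(4m)\rceil$ values, and Lemma~\ref{lem:truncate}(a) gives the first condition.

Let $M=400L^2\kappa/\eps^2$ and $N_t=2^{-t}m$. Starting from $w_0=\zeta$, we build $\eps$-sparsifiers $w_t$ with $|\supp(w_t)|\le N_t$, and we stop as soon as $N_t<M$. Suppose that $N_t\ge M$, and let $\xi$ be a majorant of $w_t$ satisfying \eqref{eq:majorant}. Apply Lemma~\ref{lem:halve} to the code $C^\xi$, with $k=\kappa$, $N=N_t$, and $z=w_t/\xi$ (where $0/0=0$). Let $v$ be the result and put $w_{t+1}=\xi v$. Then $|\supp(w_{t+1})|\le N_{t+1}$. By Lemma~\ref{lem:truncate}(b) with $x=v-z$, and by \eqref{eq:majorant},
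\[
|\ip{w_{t+1}-w_t}{c}|\le5L\sqrt{\kappa/N_t}\,\ip{\zeta}{c}\qquad\text{for all }c\in C.
\]
The relative errors of all the steps sum to at most
\[
\sum_{t:\,N_t\ge M}5L\sqrt{\kappa/N_t}\ \le\ \frac{5L\sqrt{\kappa/M}}{1-2^{-1/2}}\ =\ \frac{\eps}{4(1-2^{-1/2})}\ <\ \eps.
\]
So $w_{t+1}$ is again an $\eps$-sparsifier. The last one has support size less than $M=O(\kappa/\eps^2)$.\qed

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that multiplicative sparsification of a code reduces to additive approximation of its unions. Two questions remain.

\paragraph{Efficiency.} In Section~\ref{sec:proof} the samples are easy to draw, but the linear program for $\rho$ has two constraints per codeword. For a CSP this may be exponential in the number of variables.

\begin{question}
For which predicates can a vector $\rho$ as in Lemma~\ref{lem:trim} be found in polynomial time?
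\end{question}

\paragraph{Dependence on $\eps$.} Lovett, Meka, and Wang~\cite{LMW26} construct codes of non-redundancy $k$ that need $\Omega(k\log(m/k)/\eps)$ coordinates. For large $m$, this is within a factor $O(1/\eps)$ of Theorem~\ref{thm:sharp}.

\begin{question}
For which $k$, $m$, and $\eps$ is the bound $O(k\log m/\eps^2)$ tight?
\end{question}

\end{document}
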